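\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kosc}{K_{\mathrm{osc}}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\Fold}{\mathsf{F}}

\allowdisplaybreaks[2]

\title[Creation of loops by the free elastic flow]{On the creation of loops by the free elastic flow of closed planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

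\begin{document}

\begin{abstract}
We study the growth of length along the $L^2(ds)$-gradient flows of the energies $E_m=\frac12\int k_{s^m}^2\,ds$ on closed immersed planar curves. Scaling suggests the bound $L=O(t^{1/(2m+4)})$. For $m=0$, the free elastic flow, Miura and Wheeler asked whether any solution departs from this rate.

We prove that every regular homotopy class contains a smooth free elastic flow whose length is asymptotic to a positive multiple of $t^{1/4}\log t$. These solutions create new loops for all time: their total absolute curvature tends to infinity, and no sequence of rescalings converges to a closed immersed curve. They are built from a new type of soliton, which rotates as it expands. We also obtain infinitely many closed solitons of this type, and hence periodic orbits of the length-normalised flow.

Finally, for every $m\ge0$ we show that an immortal solution exceeds the self-similar rate if and only if its total absolute curvature is unbounded.
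\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Consider a smooth closed immersion $\gamma:\Sph\to\R^2$ with arclength $s$, unit normal $N$, signed curvature $k$, length $L$ and turning number $\omega$. For $m\ge0$, the $m$-ideal energy of McCoy and Wheeler \cite{McW26} is $E_m[\gamma]=\frac12\int_\gamma k_{s^m}^2\,ds$. Its $L^2(ds)$-gradient flow is
\begin{equation*}\label{GIF}\tag{GIF$_m$}
\p_t^\perp\gamma=\K_mN,\qquad
\K_m=(-1)^{m+1}k_{s^{2m+2}}-\frac12k\,k_{s^m}^2+k\sum_{j=1}^m(-1)^{j+1}k_{s^{m-j}}k_{s^{m+j}}.
\end{equation*}
The first member of the family is the \emph{free elastic flow}
\begin{equation*}\label{FEF}\tag{FEF}
\p_t^\perp\gamma=-\Bigl(k_{ss}+\frac12k^3\Bigr)N,
\end{equation*}
the unconstrained gradient flow of Euler's elastic energy. This article concerns the behaviour of solutions as $t\to\infty$ when no smallness condition is imposed.

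\subsection{On the growth of length}

Every solution of \eqref{FEF} is immortal \cite{DKS02}, and the same holds for $m=1$ \cite{AMWW20}. Dilation lowers $E_m$, so curves tend to expand, and the known convergence theorems all involve control of length. For $m\ge1$ and $\omega\neq0$, an immortal solution of bounded length converges to a multiply-covered circle \cite{AMWW20,McW26}. A homothetic expander has length proportional to $t^{1/(2m+4)}$.

The known expanders for \eqref{FEF} include circles, the lemniscate of Bernoulli \cite{EGMWW15,MW25}, and the jellyfish of Andrews and Wheeler \cite{AW26}. Solutions that start near a multiply-covered circle become circular after rescaling \cite{MW25,AW25}, and $LE_0$ is non-increasing below an explicit threshold \cite{N26}. All of these solutions have $L=O(t^{1/4})$. The general estimate of \cite{DKS02}, by contrast, is linear in $t$. Miura and Wheeler \cite[Section~1.2]{MW25} asked whether there is any solution whose length growth differs from $O(t^{1/4})$. Our main result shows that there is.

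\begin{thm}[Unbounded creation of loops]\label{T:main}
There are arbitrarily small $\eps>0$ with the following property. For every $\omega\in\Z$ there is a smooth closed immersed curve of turning number $\omega$ whose free elastic flow satisfies, as $t\to\infty$,
\begin{align*}
L[\gamma(t)]&=(2t)^{1/4}\bigl(\eps\log t+O(1)\bigr),&
\int_{\gamma(t)}|k|\,ds&=\eps\log t+O(1),\\
2E_0[\gamma(t)]&=(2t)^{-1/4}\bigl(\eps\log t+O(1)\bigr),&
\max|\gamma(\cdot,t)|&=O(t^{1/4}).
\end{align*}
\end{thm}

Along these flows $\Kosc=L\int(k-\bar k)^2\,ds$ is asymptotic to $(\eps\log t)^2$, and the length-normalised curves collapse to a point. No sequence of similar copies of $\gamma(t_j)$, with $t_j\to\infty$, converges in $C^2$ to a closed immersed curve. Thus the long-time behaviour of \eqref{FEF} cannot be described by closed self-similar solutions alone, however completely these are classified.

The creation of total curvature is the only way to exceed the self-similar rate, and this is true throughout the family.

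\begin{thm}[Criterion for the self-similar rate]\label{T:criterion}
Let $m\ge0$ and let $\gamma$ be a smooth immortal solution of \eqref{GIF}. The following are equivalent:
\[
\text{\rm(i)}\ \sup_t\int|k|\,ds<\infty;\qquad
\text{\rm(ii)}\ L=O\bigl(t^{1/(2m+4)}\bigr)\text{ as }t\to\infty;\qquad
\text{\rm(iii)}\ \sup_tL^{2m+1}E_m<\infty .
\]
\end{thm}

\begin{rem}
We do not claim that the solutions in Theorem~\ref{T:main} are stable, so the theorem does not decide \cite[Conjecture~1.5]{AW26}, which concerns generic data. We also leave open whether (i) can fail when $m\ge1$.
\end{rem}

\subsection{On rotating expanders}

Identify $\R^2$ with $\C$. We call a curve $\Gamma$ a \emph{rotating expander of speed $\eps$} if $(2t)^{(1+i\eps)/4}\Gamma$ solves \eqref{FEF}. For the curve shortening flow, solutions that rotate and dilate were classified by Halldorsson \cite{H12}. For \eqref{FEF} we know of no earlier example with $\eps\ne0$ apart from the circle.

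\begin{thm}[Rotating expanders]\label{T:rotors}
\leavevmode
\begin{enumerate}
\item[(a)] There are arbitrarily small $\eps>0$ for which there is an arclength-parametrised rotating expander $\Gamma:\R\to\C$ of speed $\eps$ such that $\Gamma(-s)=-\Gamma(s)$, and $\Gamma(s)-e^{is}$ decays exponentially with all derivatives as $s\to-\infty$.
\item[(b)] There are infinitely many geometrically distinct closed rotating expanders with nonzero speed and turning number zero.
\end{enumerate}
\end{thm}

By part (b), the length-normalised flow has non-constant periodic orbits. It can therefore fail to converge even when its trajectory is compact.

Part (a) is the source of the loops in Theorem~\ref{T:main}. The curve $\Gamma$ joins an infinite anticlockwise coil to an infinite clockwise coil. Joining $\Gamma$ to its mirror image along the coils gives an approximate closed solution whose two halves turn in opposite senses. If $\eps$ were negative, this would unwind both coils. Since $\eps$ is positive, it winds them up for ever. The main difficulty is to obtain this sign.

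The half $s\le0$ of $\Gamma$ consists of three pieces. The curve leaves the unit circle and follows an almost straight ray out to a large distance $R$. It turns around in a tip modelled on a translating solution of \eqref{FEF}. It then returns to the origin along a slowly modulated rectangular elastica. We prove that the tip deflects the returning piece sideways, and that a rotation of speed comparable to $R^{-2/3}$ compensates for this. The sign of $\eps$ is decided by the side on which the curve leaves the ray. The ray is long enough for this side to be chosen independently of the orientation of the circle. No step relies on numerical computation.

Several of the tools are borrowed. The use of support functions as coordinates follows \cite{H12}. The jellyfish of \cite{AW26} are also built from the rectangular elastica, using the force identity in \eqref{E:fZ}. We use isolating blocks \cite{C78}, topological shooting in the spirit of \cite{PT01}, and first-order averaging \cite{SVM07}. The final gluing is modelled on the construction of separating pulses in dissipative equations; see \cite{W09}.

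\subsection{Organisation}

Section~\ref{S:prelim} derives the profile equation. Section~\ref{S:ray} describes its solutions near a ray, and Section~\ref{S:core} connects the circle to the ray. Section~\ref{S:return} follows the curve back to the origin and proves Theorem~\ref{T:rotors}. Section~\ref{S:glue} proves Theorem~\ref{T:main}, and Section~\ref{S:criterion} proves Theorem~\ref{T:criterion}. Appendix~\ref{A:tip} contains the estimates for the tip.

\section{Geometric preliminaries and the profile equation}\label{S:prelim}

We write $T$ for the unit tangent and take $N=iT$, so that $T_s=kN$. Under the substitution $\gamma=(2t)^{1/4}\eta$, $\tau=\frac12\log(2t)$, the flow \eqref{FEF} becomes
\begin{equation}\label{E:rescaled}
\p_\tau^\perp\eta=-\Bigl(k_{ss}+\frac12k^3+\frac12\,\eta\cdot N\Bigr)N .
\end{equation}
A curve $\Gamma$ is a rotating expander of speed $\eps$ when $e^{i\eps\tau/2}\Gamma$ solves \eqref{E:rescaled}. Let a prime denote $d/ds$, and put $p:=-\Gamma\cdot N$ and $q:=\Gamma\cdot T$. Then $p'=kq$ and $q'=1-kp$, and the condition on $\Gamma$ reads $2k''+k^3=p-\eps q$. With $v:=k'$, $P:=p-\eps q$ and $Q:=q+\eps p$ we obtain the \emph{profile equation}
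\begin{equation}\label{E:ODE}
k'=v,\qquad v'=\tfrac12(P-k^3),\qquad P'=kQ-\eps,\qquad Q'=1-kP .
\end{equation}
Conversely, a solution of \eqref{E:ODE} gives the rotating expander $\Gamma=(q-ip)e^{i\theta}$, where $\theta'=k$. We always take $0\le\eps\le1$. When $\eps=0$ we write $p,q$ for $P,Q$.

Set
\[
f:=\tfrac12k^2+iv,\qquad \mu:=|f|,\qquad Z:=Q+iP=re^{i\alpha}.
\]
Then
\begin{equation}\label{E:fZ}
f'=-ikf+\tfrac i2P,\qquad Z'=1-i\eps+ikZ .
\end{equation}
In particular $|r'|\le\sqrt2$ and $|\mu'|\le r/2$, so solutions of \eqref{E:ODE} exist for all $s$.

The system is invariant under $(k,v,P,Q)(s)\mapsto(-k,v,-P,-Q)(-s)$. Suppose that a solution meets the line
\[
\Sigma:=\{k=P=Q=0\}
\]
at $s=s_*$. Then $k,P,Q$ are odd about $s_*$, and so
\begin{equation}\label{E:odd}
\Gamma(s_*+s)=-\Gamma(s_*-s).
\end{equation}

The anticlockwise unit circle is the equilibrium $O_\eps=(1,0,1,\eps)$. The eigenvalues $z$ of the linearisation at $O_0$ satisfy $z^4+\frac52z^2+2=0$, that is, $z^2=(-5\pm i\sqrt7)/4$. The corresponding eigenvectors are
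\begin{equation}\label{E:eigvec}
\bigl(-(1+z^2),\,-z(1+z^2),\,1,\,z\bigr).
\end{equation}
Hence $O_\eps$ is hyperbolic for small $\eps$. It has a two-dimensional local unstable manifold that depends smoothly on $\eps$. Our aim is to find $\eps>0$ for which the unstable manifold meets $\Sigma$.

\section{The ray and the tip}\label{S:ray}

For $\eps=0$, the solution $(0,0,0,s)$ is a straight line through the origin. In this section we describe how nearby solutions leave it at a large distance.

\subsection{An isolating block}

Where $r>0$ put
\[
\lambda:=(r/2)^{1/3},\qquad y:=(\alpha,\,k/\lambda,\,v/\lambda^2),\qquad d\sigma=\lambda\,ds,
\]
with $\alpha$ taken modulo $2\pi$. A dot denotes $d/d\sigma$. By \eqref{E:fZ} we have $r'=\cos\alpha-\eps\sin\alpha$ and $\alpha'=k-(\sin\alpha+\eps\cos\alpha)/r$. Therefore
\begin{equation}\label{E:y}
\dot y=\bigl(y_2,\,y_3,\,\sin y_1-\tfrac12y_2^3\bigr)+O\bigl(r^{-4/3}(|y|+\eps)\bigr),
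\qquad \dot\lambda/\lambda=O(r^{-4/3}).
\end{equation}
The limit $r\to\infty$ is the \emph{tip equation}
\begin{equation}\label{E:tip}
\dddot\alpha+\tfrac12\dot\alpha^3=\sin\alpha .
\end{equation}
For a solution of \eqref{E:tip} define $X$ and $Y$ by the first formula below; the other two follow by differentiation:
\begin{equation}\label{E:XY}
-X+iY:=\bigl(\tfrac12\dot\alpha^2+i\ddot\alpha\bigr)e^{i\alpha},\qquad
\dot X=\sin^2\alpha,\qquad\dot Y=\sin\alpha\cos\alpha .
\end{equation}
In particular, solutions of \eqref{E:tip} exist for all $\sigma$.

The linearisation of the tip equation at $y=0$ is $\dot y=(y_2,y_3,y_1)$. Write $y=\bar y\,(1,1,1)+y^\perp$ with $y^\perp\perp(1,1,1)$, and define
\[
\B:=\{|\bar y|\le d,\ |y^\perp|\le d,\ r\ge r_0\}.
\]
Fix $d$ small, and then $r_0$ large, so that in $\B$ we have
\begin{equation}\label{E:block}
|\dot{\bar y}-\bar y|\le\tfrac1{20}(|y|+d\eps),\qquad
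\frac{d}{d\sigma}|y^\perp|\le-\tfrac12|y^\perp|+\tfrac1{20}(|y|+d\eps),
\end{equation}
as well as $Q>0$, $r'\ge\frac12$, $\dot\lambda/\lambda\le\frac1{10}$ and $\lambda d\ge10$. We take $d$ so small that any solution of \eqref{E:tip} with $|\bar y|,|y^\perp|\le d$ for all $\sigma\le0$ lies on the unstable manifold of $y=0$. This manifold is a curve tangent to $(1,1,1)$. Let $\alpha_*$ be the solution on its positive branch, with $\sigma=0$ the first time at which $\bar y=d$.

Note that $|y|\le2\max\{|\bar y|,|y^\perp|\}$. By \eqref{E:block}, a solution starting in the interior of $\B$ does one of two things. It may remain in the interior for ever, with $r\to\infty$; we then call it \emph{trapped} and put $\varrho:=0$. Otherwise it leaves transversally through a face $\bar y=\pm d$ at some radius $r=R$, and we put $\varrho:=\pm1/R$. By transversality and continuous dependence, $\varrho$ is a continuous function of the initial point and of $\eps$.

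\begin{lem}[Solutions in the block]\label{L:block}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\eps=0$. If $\varrho=0$, then $k,v,p\to0$ and $\lambda|y|\to0$. If $\varrho<0$, then $k<-1$ at the exit. If $\varrho\ge0$ and $\lambda|y|\le\frac14$ initially, then $k\ge-\frac12$ while the solution remains in $\B$.
\item[(b)] Consider a sequence of solutions with bounded initial radii, $0\le\eps\le1$, and $0<\varrho=1/R\to0$. Put $\sigma=0$ at the exit. Then $y\to(\alpha_*,\dot\alpha_*,\ddot\alpha_*)$ and $r/R\to1$, locally uniformly in $\sigma\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $y\not\equiv0$. By \eqref{E:block}, the cone $|\bar y|\ge|y^\perp|$ is forward invariant in $\B$. Inside it, $|\bar y|$ grows exponentially, so the solution exits with $\varrho$ of the same sign as $\bar y$. Also $y_2/\bar y\ge1-\sqrt{2/3}>\frac1{10}$ there. Outside the cone, $|y|\le2|y^\perp|$, and both $\lambda|y^\perp|$ and $\lambda^3|y^\perp|$ decrease exponentially in $\sigma$. The three claims follow from $k=\lambda y_2$, $v=\lambda^2y_3$ and $p=2\lambda^3\sin y_1$.

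(b) By \eqref{E:y}, the $\sigma$-time spent in $\B$ tends to infinity and $r/R\to1$ locally uniformly. Every subsequential limit of $y$ solves the tip equation, satisfies $|\bar y|,|y^\perp|\le d$ for $\sigma\le0$, and has $\bar y(0)=d$. It is therefore given by $\alpha_*$.
\end{proof}

Part (b) of the next proposition is the sideways deflection mentioned in the introduction.

\begin{prop}[The tip]\label{P:tip}
Let $X,Y$ be associated with $\alpha_*$ by \eqref{E:XY}.
\begin{enumerate}
\item[(a)] The function $\dot\alpha_*$ is positive up to a first zero. At that zero, $\pi<\alpha_*<\frac{3\pi}2$ and $\ddot\alpha_*<0$. At the earlier time when $\alpha_*=\frac\pi2$, we have $\ddot\alpha_*>0$.
\item[(b)] As $\sigma\to\infty$, we have $X\to\infty$ and $\liminf Y>0$.
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix~\ref{A:tip}.
\end{proof}

\subsection{Crossing families}

\begin{defn}[Crossing family]
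A \emph{crossing family} is a family of solutions of \eqref{E:ODE}, indexed by $(a,\eps)\in[0,1]\times[0,\eps_0]$ with $\eps_0>0$, whose initial points lie in the interior of $\B$, depend continuously on $(a,\eps)$, and satisfy $\varrho(0,0)<0<\varrho(1,0)$.
\end{defn}

\begin{lem}[Crossing from the origin]\label{L:cross-origin}
There is a crossing family all of whose members meet $\Sigma$ at an earlier time.
\end{lem}

\begin{proof}
Consider the solutions equal to $(0,a,0,0)$ at $s=0$. For $|a|$ and $\eps$ small, they lie in the interior of $\B$ at $s=r_0+1$, and $Q>0$ on $(0,r_0+1]$. Let $\eps=0$ and $a>0$, and suppose that the solution is trapped. Then $q>0$ for all $s>0$, so $p$ is positive and increasing for as long as $k>0$. The identity
\[
\bigl(vq+\tfrac12k^2p-k\bigr)'=\tfrac12pq
\]
would give $vq>0$ at a first positive zero of $k$, which is impossible. Hence $p$ increases for all $s>0$, contrary to Lemma~\ref{L:block}(a). So $\varrho\ne0$. The symmetry $(k,v,p,q)\mapsto(-k,-v,-p,q)$ shows that $\varrho$ has opposite signs at $a$ and $-a$. Reparametrising $[-a,a]$ gives the family.
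\end{proof}

\section{From the circle to the ray}\label{S:core}

The purpose of this section is to prove the following.

\begin{prop}[Crossing from the circle]\label{P:cross-circle}
There is a crossing family all of whose members lie on the unstable manifold of $O_\eps$.
\end{prop}

There is no small parameter here, so we use a Lyapunov function and a winding number. Until the last step we take $\eps=0$.

\subsection{A Lyapunov function}

Define
\[
\Lambda:=(p-1)v+\tfrac12(1-k^2)q,\qquad w:=p-\tfrac12(1+k),\qquad U(k):=\tfrac18(k-1)^2(4k+3).
\]
By \eqref{E:ODE},
\begin{equation}\label{E:Lyap}
\Lambda'=\tfrac12(p-1)(p-k^3)+\tfrac12(1-k^2)(1-kp)=\tfrac12w^2+U(k).
\end{equation}
Thus $\Lambda$ is non-decreasing while $k\ge-\frac34$. Suppose that it is constant on an interval where $k\ge-\frac34$. Then $k$ is identically $1$ or $-\frac34$, and $k^3=p=\frac12(1+k)$. Hence the solution is $O_0$, where $\Lambda=0$.

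For a non-constant solution on the unstable manifold of $O_0$, put
\[
s_e:=\inf\{s:k(s)<-\tfrac34\}\in\R\cup\{\infty\}.
\]
The preceding remarks show that
\begin{equation}\label{E:Lpos}
\Lambda(s)>0\qquad\text{for all }s\le s_e .
\end{equation}
The next two lemmas refer to such a solution.

\begin{lem}[Convergence to the ray]\label{L:stay}
If $s_e=\infty$, then the solution is eventually trapped in $\B$.
\end{lem}

\begin{proof}
First we show that $\mu^{3/2}\le C(1+r)$. If not, choose $s_j$ along which $\mu^{3/2}/(1+r)\to\infty$, and put $\mu_j=\mu(s_j)$. The functions $\mu_j^{-1/2}k(s_j+\mu_j^{-1/2}\,\cdot\,)$ subconverge to a nonzero solution of $k''=-\frac12k^3$. Such a solution takes negative values. This contradicts $k\ge-\frac34$.

Next we show that $r\to\infty$. If not, the solution has a limit point in $\R^4$ as $s\to\infty$. On the orbit of that point, $k\ge-\frac34$ and $\Lambda$ is a positive constant. We have seen that this is impossible.

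Thus $y_2$ and $y_3$ are bounded for large $s$. Every limit of translates of $y$ is an entire solution of \eqref{E:tip} with $\dot\alpha$ and $\ddot\alpha$ bounded. For such a solution $X$ is bounded, so $\sin\alpha\in L^2(\R)$ by \eqref{E:XY}. Hence $\sin\alpha$, $\dot\alpha$, $\ddot\alpha$ and $X$ tend to zero at both ends. As $X$ is monotone, it vanishes identically, and $\alpha$ is a constant multiple of $\pi$. So $y$ converges to $(0,0,0)$ or to $(\pi,0,0)$. The second case is excluded because $r'=\cos\alpha$ and $r\to\infty$.
\end{proof}

The time $s_e$ can jump at a solution that is tangent to the level $k=-\frac34$. The following lemma will show that this does not affect the winding number.

\begin{lem}[Tangencies]\label{L:tangent}
Suppose that $k(s_0)=-\frac34$ and $v(s_0)=0$ for some $s_0\le s_e$. Then $s_e<\infty$, and $p<1$ on $[s_0,s_e]$.
\end{lem}

\begin{proof}
Write $\kappa=\frac34$, $p_0=p(s_0)$ and $q_0=q(s_0)$. Note that $\Lambda(s_0)=\frac7{32}q_0$.

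\emph{Step 1: $q_0>\frac43$.}
Let $I$ be the maximal interval ending at $s_0$ on which $k<1$. Put $V:=\sup_I(-v)>0$ and $W:=\|w\|_{L^2(I)}$. On $I$ we have
\[
2v'=w+\tfrac12(1+k-2k^3)\le w+\tfrac23 .
\]
Multiply by $|v|$ and integrate from a point where $v<0$ to the next zero of $v$. On that interval $\int|v|\le\frac74$ and $\int v^2\le\frac74V$. Hence $V^2\le\frac76+W\sqrt{7V/4}$. Also
\[
V\int_IU(k)\,ds\ge\int_{-3/4}^1U(k)\,dk=\tfrac1{24}\bigl(\tfrac74\bigr)^4>0.39 .
\]
Integrating \eqref{E:Lyap} over $I$ therefore gives
\[
V\Lambda(s_0)\ge0.39+\tfrac27\bigl(V^2-\tfrac76\bigr)_+^2\ge0.3\,V .
\]
The last inequality is clear for $V\le1.3$, and for $V\ge1.3$ the middle expression has derivative greater than $0.3$. So $q_0\ge\frac{32}7\cdot0.3>\frac43$.

\emph{Step 2: $p_0<1$.}
Suppose that $p_0\ge1$, and follow the solution backwards while $k\le0$. Whenever $p\ge1$ and $v\le0$, \eqref{E:Lpos} gives $q>0$, and then $p'\le0$, $v'\ge\frac12$ and $q'\ge1$. These inequalities therefore persist back to a time $s_1<s_0$ with $k(s_1)=0$. Put $b:=-v(s_1)>0$. Since $p(s_1)-1\ge q(s_1)\int_{s_1}^{s_0}|k|\,ds$, we have
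\begin{equation}\label{E:back}
0<\Lambda(s_1)\le q(s_1)\Bigl(\frac12-b\int_{s_1}^{s_0}|k|\,ds\Bigr).
\end{equation}
Use $x=-k\in[0,\kappa]$ as the variable on $[s_1,s_0]$. Then $p$ is a decreasing function of $x$, and $x^3\le\frac12p$. Hence
\[
v^2=\int_x^\kappa(p+\tilde x^3)\,d\tilde x\le\frac32\Bigl(1-\frac x\kappa\Bigr)\int_0^\kappa p\,d\tilde x\le\frac32\Bigl(1-\frac x\kappa\Bigr)b^2 .
\]
It follows that
\[
b\int_{s_1}^{s_0}|k|\,ds\ge\sqrt{\frac23}\int_0^\kappa\frac{x\,dx}{\sqrt{1-x/\kappa}}=\frac34\sqrt{\frac23}>\frac12,
\]
which contradicts \eqref{E:back}.

\emph{Step 3: conclusion.}
Let $s_2\le s_e$ be maximal such that $k<0$ on $[s_0,s_2)$. At a point with $p=1$ and $k<0$, \eqref{E:Lpos} gives $p'=kq<0$. So $p<1$ persists while $k<0$, and we are done if $s_2=s_e<\infty$.

Otherwise either $k(s_2)=0$ or $s_2=\infty$. The function
\[
G:=kp-v^2-\tfrac14k^4\qquad\text{satisfies}\qquad G'=k^2q .
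\]
In both cases $G(s_2)\le0$; when $s_2=\infty$ this follows from Lemmas~\ref{L:stay} and~\ref{L:block}(a). On $[s_0,s_2)$ we have
\[
(q-2v)'=(1+k)(1-k+k^2-p)\ge0,\qquad k''\le\tfrac12(1+\kappa^3)<\tfrac34 .
\]
The first inequality gives $q\ge q_0+2v$. The second gives $k\le-\frac34\bigl(1-\frac12(s-s_0)^2\bigr)$. Hence $s_2-s_0\ge\sqrt2$ and $\int_{s_0}^{s_2}k^2\,ds\ge\frac{3\sqrt2}{10}$. Therefore
\[
G(s_2)\ge G(s_0)+q_0\int_{s_0}^{s_2}k^2\,ds+\frac23\kappa^3
\ge-\kappa-\frac{\kappa^4}4+\frac{2\sqrt2}5+\frac23\kappa^3
=\frac{2\sqrt2}5-\frac{561}{1024}>0,
\]
a contradiction.
\end{proof}

\subsection{The winding argument}

\begin{proof}[Proof of Proposition~\ref{P:cross-circle}]
Take a small loop around $O_0$ in its local unstable manifold, parametrised by $a\in\R$ with period $1$. Consider the solutions that pass through it at $s=0$. The ratio of the second and fourth entries of \eqref{E:eigvec} is not real, so $(v,q)$ are coordinates on the unstable eigenspace. We may therefore assume that $v+iq$ has winding number one along the loop.

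By \eqref{E:Lpos}, $v+iq\ne0$ for $s\le s_e(a)$. Let $\Theta(a,s)$ be a continuous argument of $v+iq$, so that $\Theta(a+1,s)=\Theta(a,s)+2\pi$. Define
\[
n(a):=\begin{cases}
\lfloor\Theta(a,s_e)/2\pi\rfloor&\text{if }s_e(a)<\infty,\\
\lfloor\Theta(a,s)/2\pi\rfloor-\frac12\ \text{ for large }s&\text{if }s_e(a)=\infty .
\end{cases}
\]
The second case is well defined, since $q>0$ for large $s$ by Lemma~\ref{L:stay}. We have $n(a+1)=n(a)+1$. We now determine how $n$ behaves near a given parameter $a$.

\emph{Case 1: $s_e(a)<\infty$.} Let $s_0$ be the first time at which $k=-\frac34$. We claim that $\Theta\notin2\pi\Z$ on $[s_0,s_e]$. If $s_0=s_e$, this holds because $v(s_0)\le0$. If $s_0<s_e$, then $v(s_0)=0$, and Lemma~\ref{L:tangent} gives $p<1$ on $[s_0,s_e]$. A point there with $q=0$ and $v>0$ would violate \eqref{E:Lpos}, so the claim holds again. For $\tilde a$ near $a$, the time $s_e(\tilde a)$ lies in a small neighbourhood of $[s_0,s_e]$. Hence $n$ is constant near $a$.

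\emph{Case 2: $s_e(a)=\infty$.} By Lemma~\ref{L:tangent}, $k>-\frac34$ for all $s$. Choose $s_a$ such that the solution is trapped from time $s_a$ on and $\lambda|y|<\frac14$ at $s_a$. For $\tilde a$ near $a$, the solution has $k>-\frac34$ up to time $s_a$, and it is then in the interior of $\B$ with $\lambda|y|<\frac14$. Measure $\varrho(\tilde a)$ from that point. We claim that
\begin{equation}\label{E:n}
n(\tilde a)=n(a)-\tfrac12\operatorname{sign}\varrho(\tilde a)\qquad\text{for $\tilde a$ near $a$}.
\end{equation}
If $\varrho(\tilde a)\le0$, this follows from Lemma~\ref{L:block}(a), because $q>0$ in $\B$. If $\varrho(\tilde a)>0$, the same lemma shows that $s_e(\tilde a)$ is later than the exit from $\B$. Since $\varrho(\tilde a)$ is small, Lemma~\ref{L:block}(b) applies. As $k=\lambda y_2$ with $\lambda$ large, the time $s_e(\tilde a)$ corresponds to a value of $\sigma$ close to the first zero of $\dot\alpha_*$. By Proposition~\ref{P:tip}(a), up to that zero the path $\ddot\alpha_*+i\cos\alpha_*$ passes from the upper to the lower half-plane. It meets the real axis once, at a positive point. Since $v=\lambda^2y_3$ and $q=r\cos y_1$, the integer $\lfloor\Theta/2\pi\rfloor$ drops by one. This proves \eqref{E:n}.

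The two cases show that $A_-:=\{n\le0\}$ and $A_+:=\{n\ge1\}$ are open. They are disjoint, and $n=\frac12$ on the complement of their union. Choose $a_0\in A_-$ and put
\[
b_+:=\inf\bigl(A_+\cap[a_0,\infty)\bigr),\qquad b_-:=\sup\bigl(A_-\cap(-\infty,b_+]\bigr).
\]
Then $n=\frac12$ on $[b_-,b_+]$, which may be a single point. By compactness and \eqref{E:n}, there is a time $s^*\ge\max\{s_{b_-},s_{b_+}\}$ from which all solutions with $a\in[b_-,b_+]$ are trapped. For $a$ in a neighbourhood of $[b_-,b_+]$, the solution lies in the interior of $\B$ at time $s^*$. By \eqref{E:n}, points of $A_-$ close to $b_-$ have $\varrho>0$, and points of $A_+$ close to $b_+$ have $\varrho<0$. Take the interval between two such points. The local unstable manifold depends continuously on $\eps$, so this interval of solutions extends to a crossing family.
\end{proof}

\section{The return to the origin}\label{S:return}

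After the tip, $\mu^{3/2}$ is large compared with $r$. The curve is then a rectangular elastica with slowly varying parameters, and we follow it by averaging.

\subsection{Slow and fast variables}

Let $\kk$ solve $\kk''=-\frac12\kk^3$ with $\kk(0)=0$ and $\kk'(0)=1$. Denote its period by $2\varpi$; its zero set is $\varpi\Z$. Put $\cc:=\frac12\kk^2$ and $\sn:=\kk'$, so that $\cc^2+\sn^2=1$. Write $\langle\cdot\rangle$ for the mean over a period. Integration by parts gives
\begin{equation}\label{E:means}
\langle\sn\rangle=\langle\sn\cc\rangle=0,\qquad
\langle\sn^2\rangle=2\langle\cc^2\rangle=\tfrac23,\qquad
\nu:=\langle\cc\rangle\in[\tfrac13,1].
\end{equation}
Where $\mu>0$, define a phase $\psi$ modulo $2\varpi$ and a complex variable $\zeta$ by
\[
k=\sqrt\mu\,\kk(\psi),\qquad v=\mu\,\sn(\psi),\qquad \zeta=\xi+i\beta:=fZ/\mu .
\]
When $\eps=0$, $\xi$ and $\beta$ measure position along and across the axis of the elastica. From now on $\kk,\cc,\sn$ are evaluated at $\psi$. We have $P=\beta\cc-\xi\sn$, and \eqref{E:fZ} gives
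\begin{equation}\label{E:slowfast}
\mu'=\tfrac12P\sn,\qquad
\zeta'=(1-i\eps)(\cc+i\sn)+\frac{iP\cc}{2\mu}\zeta,\qquad
\psi'=\sqrt\mu-\frac{P\kk}{4\mu}.
\end{equation}
Consequently
\begin{align}
(\mu\xi)'&=\mu(\cc+\eps\sn)-\tfrac12(\beta\cc-\xi\sn)^2,\label{E:D}\\
(\sqrt\mu\,\beta)'&=\sqrt\mu\,(\sn-\eps\cc)+\frac{\xi\beta(2\cc^2-\sn^2)+(\beta^2-2\xi^2)\sn\cc}{4\sqrt\mu}.\label{E:I}
\end{align}
By \eqref{E:means}, the mean in $\psi$ of the right-hand side of \eqref{E:I} is exactly $-\eps\nu\sqrt\mu$.

We work in the region
\begin{equation}\label{E:region}
|\zeta|\le2R,\qquad R^{2/3}\le\mu\le R^2 .
\end{equation}
There $\mu'=O(R)$, $\zeta'=O(R^2/\mu)$ and $\psi'=\sqrt\mu+O(R/\mu)$. Let $M=\xi^{j_1}\beta^{j_2}\mu^l$ with integers $j_1,j_2\ge0$, and put $\bar M:=R^{j_1+j_2}\mu^l$. Let $g$ be smooth and $2\varpi$-periodic, and let $g_1$ be a periodic primitive of $g-\langle g\rangle$. Then
\begin{equation}\label{E:avg}
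Mg(\psi)=M\langle g\rangle+\bigl(M\mu^{-1/2}g_1(\psi)\bigr)'+O\bigl(\bar MR\mu^{-3/2}\bigr).
\end{equation}

\begin{lem}[The returning elastica]\label{L:return}
There are $S,c_1,C_1>0$ with the following property. Consider a sequence of solutions as in Lemma~\ref{L:block}(b), with $\eps\to0$. Let $s_0$ correspond to $\sigma=S$, and put $x:=(s-s_0)/R$. For $R$ large and $0\le x\le\frac3{2\nu}$, we have $\mu>0$, $\psi'>0$ and
\begin{equation}\label{E:offset}
c_1R^{4/3}\le\sqrt\mu\,\beta+\eps\nu\int_{s_0}^s\sqrt\mu\,d\tilde s\le C_1R^{4/3}.
\end{equation}
Moreover, locally uniformly in $0<x\le\frac3{2\nu}$,
\begin{equation}\label{E:limit}
\frac\mu{R^2}\to\hat\mu(x):=\frac{x(2-\nu x)}6,\qquad
\frac\zeta R\to\nu x-1,\qquad
\frac{\psi-\psi(s_0)}{R^2}\to\Psi(x):=\int_0^x\sqrt{\hat\mu}.
\end{equation}
\end{lem}

\begin{proof}
The constants $c$ and $C$, and those implied by $O(\cdot)$, are independent of $S$. How large $R$ must be may depend on $S$. Write $X=X(S)$ and $Y=Y(S)$ for the values on the tip, and put $\lambda_R:=(R/2)^{1/3}$ and $\mu_0:=\lambda_R^2X$. Then $R\mu_0^{-3/2}=2X^{-3/2}$, which is small for large $S$ by Proposition~\ref{P:tip}(b). By Lemma~\ref{L:block}(b) and \eqref{E:XY}, at $s=s_0$ we have
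\begin{equation}\label{E:start}
\mu\xi=-(1+o(1))R\mu_0,\qquad
\sqrt\mu\,\beta=(1+o(1))\frac{R\lambda_RY}{(X^2+Y^2)^{1/4}} .
\end{equation}

\emph{Step 1: growth of $\mu$.}
For $0\le x\le\frac1{100}$, the bounds after \eqref{E:fZ} give $0.9R\le|\zeta|\le2R$ and $\mu\le R^2/50$. The mean of the right-hand side of \eqref{E:D} is then
\[
\nu\mu-\tfrac13\xi^2-\tfrac16\beta^2\le-\tfrac1{10}R^2 .
\]
For as long as $\mu\ge\mu_0/4$, the solution is in the region \eqref{E:region}, and \eqref{E:avg} gives
\[
-\mu\xi\ge\bigl(1-o(1)-CX^{-3/2}\bigr)R\mu_0+\bigl(\tfrac1{10}-CX^{-3/2}\bigr)R^2(s-s_0).
\]
For $S$ large this implies $\xi<0$ and $\mu\ge\frac13\mu_0+\frac1{40}R(s-s_0)$. By continuity, both inequalities hold on all of $0\le x\le\frac1{100}$.

Now consider any interval starting at $s_0$ on which \eqref{E:region} holds and
\begin{equation}\label{E:mulower}
\mu\ge c\bigl(\mu_0+R(s-s_0)\bigr).
\end{equation}
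Each monomial in \eqref{E:I} has $\bar M\le R^2\mu^{-1/2}$. The boundary terms from \eqref{E:avg} are thus $O(R^2/\mu_0)$. The remainder is $O(R^3\mu^{-2})$, and its integral is also $O(R^2/\mu_0)$. Since $R^2/\mu_0=2R\lambda_R/X$, we obtain from \eqref{E:start}
\begin{equation}\label{E:adiabatic}
\sqrt\mu\,\beta+\eps\nu\int_{s_0}^s\sqrt\mu\,d\tilde s
=R\lambda_R\Bigl(\frac{Y}{(X^2+Y^2)^{1/4}}+o(1)+O(X^{-1})\Bigr).
\end{equation}

\emph{Step 2: the limit.}
By Step 1, \eqref{E:slowfast} and \eqref{E:avg}, the pair $(\mu/R^2,\zeta/R)$ subconverges locally uniformly on $0<x\le\frac1{100}$. The limit $(\hat\mu,\hat\zeta)$, with $\hat\zeta=\hat\xi+i\hat\beta$, solves the averaged system
\[
\frac{d\hat\mu}{dx}=-\frac{\hat\xi}3,\qquad\frac{d\hat\zeta}{dx}=\nu+\frac{i\hat\beta}{6\hat\mu}\hat\zeta .
\]
By \eqref{E:adiabatic}, $\sqrt\mu\,\beta=o(R^2)$, so $\hat\beta=0$. Also $\hat\xi\le0$, and the bounds after \eqref{E:fZ} show that $|\hat\zeta|\to1$ and $\hat\mu\to0$ as $x\to0$. This identifies the limit as the one in \eqref{E:limit}.

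For $\frac1{100}\le x\le\frac3{2\nu}$, this solution of the averaged system stays in a compact subset of $\{0<\hat\mu<1,\ |\hat\zeta|<2\}$. Near that set, \eqref{E:avg} shows that the scaled variables satisfy the integral form of the averaged system up to an error tending to zero. Gronwall's inequality therefore extends the convergence to $x\le\frac3{2\nu}$. In particular \eqref{E:region}, \eqref{E:mulower} and \eqref{E:adiabatic} hold on the whole interval.

By \eqref{E:mulower}, $\psi'=\sqrt\mu\,(1+O(X^{-3/2}))>0$ and $\int R\mu^{-1}\,ds=O(\log R)$. This gives the last limit in \eqref{E:limit}.

\emph{Step 3: the choice of $S$.}
The quantity $Y(X^2+Y^2)^{-1/4}$ is increasing in $Y$. By Proposition~\ref{P:tip}(b), it is at least $cX^{-1/2}$ for large $S$. Fix $S$ so large that this is more than twice the term $O(X^{-1})$ in \eqref{E:adiabatic}. Then \eqref{E:offset} follows.
\end{proof}

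\subsection{Existence of rotating expanders}

\begin{prop}[Hitting the origin]\label{P:hit}
Every crossing family has members, with $\eps>0$ arbitrarily small, that meet $\Sigma$ at a later time.
\end{prop}

\begin{proof}
For a large integer $n$, define $R_-<R_+$ by
\[
R_-^2\,\Psi\bigl(\tfrac5{4\nu}\bigr)=n\varpi=R_+^2\,\Psi\bigl(\tfrac3{4\nu}\bigr).
\]
Both are comparable to $n^{1/2}$. Consider the rectangle $\mathcal Q:=[0,1]\times[0,n^{-1/4}]$ of parameters $(a,\eps)$, and its compact subset
\[
\mathcal Q':=\{1/R_+\le\varrho\le1/R_-\}.
\]
For $n$ large, $\varrho<0$ on the side $a=0$ and $\varrho>1/R_-$ on the side $a=1$.

Lemma~\ref{L:return} applies uniformly on $\mathcal Q'$ as $n\to\infty$. By Lemma~\ref{L:block}(b), $\psi(s_0)$ is close to a fixed value modulo $2\varpi$. We may thus choose a lift of $\psi(s_0)$ that is continuous on $\mathcal Q'$ and bounded independently of $n$. There is then a unique time $s_n$ with $0\le x\le\frac3{2\nu}$ at which $\psi=n\varpi$. It depends continuously on the parameters, and $k(s_n)=0$. Define
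\[
\Phi_1:=\xi(s_n),\qquad\Phi_2:=\beta(s_n)\qquad\text{on }\mathcal Q'.
\]
By \eqref{E:limit}, $\Phi_1/R$ is close to $\frac14$ where $\varrho=1/R_-$, and close to $-\frac14$ where $\varrho=1/R_+$. By \eqref{E:offset}, $\Phi_2>0$ where $\eps=0$. Where $\eps=n^{-1/4}$, the term $\eps\nu\int\sqrt\mu$ is comparable to $n^{3/4}$, while $R^{4/3}$ is comparable to $n^{2/3}$. So $\Phi_2<0$ there.

By Tietze's theorem, we may extend $\Phi_1$ and $\Phi_2$ continuously to $\mathcal Q$ so that
\[
\Phi_1>0\text{ on }\{\varrho\ge1/R_-\},\qquad\Phi_1<0\text{ on }\{\varrho\le1/R_+\},
\]
and so that $\Phi_2$ is positive on the side $\eps=0$ and negative on the side $\eps=n^{-1/4}$. Each function then has opposite signs on one pair of opposite sides of $\mathcal Q$. The Poincar\'e--Miranda theorem \cite{K97} gives a common zero. It lies in $\mathcal Q'$ and has $0<\eps<n^{-1/4}$. For these parameters, $k=0$ and $Z=0$ at $s_n$.
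\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rotors}]
(a) Propositions~\ref{P:cross-circle} and~\ref{P:hit} give solutions on the unstable manifold of $O_\eps$ that meet $\Sigma$, say at $s=0$. The corresponding curve $\Gamma=(q-ip)e^{i\theta}$ is odd by \eqref{E:odd}. As $s\to-\infty$, $(k,p,q)$ tends to $(1,1,0)$ exponentially, with all derivatives. Hence $\theta-s$ converges exponentially, and a rotation of $\Gamma$ has the stated asymptotics.

(b) Lemma~\ref{L:cross-origin} and Proposition~\ref{P:hit} give solutions that meet $\Sigma$ at two different times. By \eqref{E:odd}, $\Gamma$ is periodic. Its curvature is odd, so its turning number is zero and it is not a circle. Such a curve has a finite symmetry group, so its evolution determines $|\eps|$, which is therefore a similarity invariant. Since $\eps>0$ can be arbitrarily small, infinitely many similarity classes occur.
\end{proof}

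\section{Closed flows with unbounded total curvature}\label{S:glue}

Fix $\omega\in\Z$, and let $\Gamma$ and $\eps>0$ be as in Theorem~\ref{T:rotors}(a). Put
\[
\Omega:=\eps/2,\qquad\ell:=\Omega\tau,\qquad s_+:=\ell,\qquad s_-:=-\ell-\pi\omega .
\]
The ends of $\Gamma$ are asymptotic to the curve $\Gamma_\infty$ given by $e^{is}$ for $s<0$ and by $-e^{-is}$ for $s>0$. At $s=s_\pm$, the curve $e^{i\Omega\tau}\Gamma_\infty$ meets the real axis orthogonally. We shall perturb $e^{i\Omega\tau}\Gamma$ on $[s_-,s_+]$ so that it closes up smoothly by reflection in that axis. Because $\Omega>0$, this interval grows, and the error to be corrected decays exponentially in $\tau$. Throughout, $\tau_0$ is a large initial time.

\subsection{The equation for a normal graph}

Let $\chi\in C_c^\infty(-\frac32,\frac32)$ be equal to $1$ on $[-\frac54,\frac54]$. For $\tau\ge\tau_0$ set
\[
\Gamma^\tau:=\Gamma_\infty+\chi(6s/\ell)(\Gamma-\Gamma_\infty),
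\]
and let $N^\tau$ be its unit normal. This curve equals $\Gamma$ for $|s|\le\ell/5$ and $\Gamma_\infty$ for $|s|\ge\ell/4$. For some $\delta_0>0$, both $\Gamma^\tau-\Gamma$ and $\p_\tau\Gamma^\tau$ are $O(e^{-2\delta_0\tau})$ in every $H^j(\R)$.

Write $\hat\eta:=\Gamma^\tau+uN^\tau$. The curve $\eta=e^{i\Omega\tau}\hat\eta$ solves \eqref{E:rescaled} if and only if
\[
u_\tau=\frac{\K_0[\hat\eta]-\bigl((\frac12+i\Omega)\hat\eta+\p_\tau\Gamma^\tau+u\,\p_\tau N^\tau\bigr)\cdot N[\hat\eta]}{N^\tau\cdot N[\hat\eta]} .
\]
Expanding the right-hand side at $u=0$, we write this as
\begin{equation}\label{E:graph}
(\p_\tau-\mathcal L^\tau)u=\mathfrak e+\mathcal N(u).
\end{equation}
The curve $\Gamma$ is an exact solution and is bounded with all its derivatives. Hence the terms of \eqref{E:graph} have the following properties.
\begin{itemize}
\item The error $\mathfrak e$ is supported in $|s|\le\ell/4$, and it is $O(e^{-2\delta_0\tau})$ in every $H^j$.
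\item The coefficients of $\mathcal L^\tau$ differ by $O(e^{-2\delta_0\tau})$, in every $C^j$, from those of the linearisation $\mathcal L=-\p_s^4+\sum_{j\le3}a_j(s)\p_s^j$ at $\Gamma$.
\item The term $\mathcal N(u)$ is a smooth function of $s$, $\tau$ and $(u,\dots,\p_s^4u)$ that vanishes to second order in the latter variables. On a fixed neighbourhood of zero in these variables, its derivatives are bounded uniformly in $s$ and $\tau$.
\end{itemize}

On $\pm s\ge\ell/4$, the curve $\eta$ is a radial graph of radius $1\pm u$. In the coordinate $s\mp\Omega\tau$, equation \eqref{E:graph} is there the equation for radial graphs solving \eqref{E:rescaled}. Therefore both $\p_\tau-\mathcal L^\tau$ and $\mathcal N$ are invariant in that region under the moving reflection
\[
\rho_\pm(s):=2s_\pm(\tau)-s .
\]
An inward displacement $u$ of the unit circle changes $k$ by $u_{ss}+u$ and $p$ by $-u$, to first order. Hence on $\pm s\ge\ell/4$ the operator $\mathcal L^\tau$ equals
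\begin{equation}\label{E:Lpm}
\mathcal L_\pm:=-\p_s^4-\tfrac52\p_s^2-2\mp\Omega\,\p_s .
\end{equation}
The coefficients of $\mathcal L$ converge exponentially to those of $\mathcal L_\pm$ as $s\to\pm\infty$.

\subsection{The linear problem}

For $\delta>0$, let $\mathcal X$ and $\mathcal Y$ be the spaces of functions on $\R_s\times\R_\tau$ with norms
\[
\|\phi\|_{\mathcal X}:=\|e^{\delta\tau}\phi\|_{L^2(\R;H^7)}+\|e^{\delta\tau}\phi\|_{H^1(\R;H^3)},\qquad
\|g\|_{\mathcal Y}:=\|e^{\delta\tau}g\|_{L^2(\R;H^3)} .
\]
The trace theorem gives
\begin{equation}\label{E:trace}
\|\phi(\cdot,\tau)\|_{C^4}\le C\|\phi(\cdot,\tau)\|_{H^5}\le Ce^{-\delta\tau}\|\phi\|_{\mathcal X}.
\end{equation}
We do not prescribe initial data, so no stability property of $\Gamma$ is needed.

\begin{lem}[Invertibility]\label{L:linear}
There is $\delta\in(0,\delta_0)$ such that $\p_\tau-\mathcal L:\mathcal X\to\mathcal Y$ is an isomorphism.
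\end{lem}

\begin{proof}
Consider $z-\mathcal L:H^7(\R)\to H^3(\R)$ for $z\in\C$. If $\operatorname{Re}z\ge-1$ and $|z|$ is large, the lower-order terms are a small perturbation of $z+\p_s^4$. The operator is then invertible, and
\begin{equation}\label{E:resolvent}
|z|\,\|\phi\|_{H^3}+\|\phi\|_{H^7}\le C\|(z-\mathcal L)\phi\|_{H^3}.
\end{equation}
At frequency $\xi$, the symbols of the operators \eqref{E:Lpm} have real part $-\xi^4+\frac52\xi^2-2\le-\frac7{16}$. This is the spectral gap of multiply-covered circles found in \cite{AW25}. So $z-\mathcal L_\pm$ is invertible for $\operatorname{Re}z>-\frac7{16}$.

Patch the two inverses with a partition of unity on $\R$. This gives left and right inverses of $z-\mathcal L$ modulo compact operators, since the errors have order at most three and decaying coefficients. Hence $z-\mathcal L$ is Fredholm for $\operatorname{Re}z>-\frac7{16}$. By the analytic Fredholm theorem, it is invertible at all but finitely many points of $\{\operatorname{Re}z\ge-\frac14\}$.

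Choose $0<\delta<\min\{\delta_0,\frac14\}$ so that the line $\operatorname{Re}z=-\delta$ avoids these points. Then \eqref{E:resolvent} holds uniformly on that line. The lemma follows by taking the Fourier transform of $e^{\delta\tau}\phi$ in $\tau$.
\end{proof}

\subsection{Closing the curve}

Let $J:=[s_--2,s_++2]$. Call a function on $J$ \emph{symmetric} if it is even about each of $s_\pm$ within distance $2$ of that point.

\begin{prop}[Solution on the growing interval]\label{P:glue}
For $\tau_0$ large, \eqref{E:graph} has a symmetric solution $u$ on $\{s\in J,\ \tau>\tau_0\}$. It is smooth in the interior of this set, and $\|u(\cdot,\tau)\|_{C^4(J)}\le Ce^{-\delta\tau}$.
\end{prop}

\begin{proof}
For $g$ supported in $|s|\le\frac32\ell$, define
\[
\Fold g:=\bigl(g+g\circ\rho_++g\circ\rho_-\bigr)\big|_J .
\]
For $\tau$ large this function is symmetric. If $s\in J$ lies in the support of $g\circ\rho_\pm$, then both $s$ and $\rho_\pm(s)$ lie in the region $\pm s>\ell/4$. Hence $\Fold$ commutes with $\p_\tau-\mathcal L^\tau$.

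Choose a smooth function $b$ with $b(x)+b(-x)=1$ and $b=1$ on $[1,\infty)$. Put $\chi_0:=b(s-s_-)\,b(s_+-s)$. Then $\Fold(\chi_0h)=h$ for every symmetric $h$. Put also $\chi_1:=\chi(s/\ell)$, which equals $1$ on $J$. We have
\[
(\p_\tau-\mathcal L^\tau)(\chi_1\phi)=\chi_1(\p_\tau-\mathcal L)\phi+\mathcal E\phi ,
\]
where $\mathcal E$ is a differential operator in $s$ of order at most four. Its coefficients are supported in $|s|\le\frac32\ell$ and are $O(1/\tau)$ in every $C^j$.

We look for $u=\Fold(\chi_1\phi)$, where $\phi\in\mathcal X$ solves
\begin{equation}\label{E:fixed}
(\p_\tau-\mathcal L)\phi=\mathbf 1_{\{\tau>\tau_0\}}\,\chi_0\bigl(\mathfrak e+\mathcal N(u)-\Fold\mathcal E\phi\bigr)=:\mathcal G(\phi)\qquad\text{on }\R\times\R .
\end{equation}
The expression in brackets is symmetric. So for $\tau>\tau_0$, equation \eqref{E:fixed} implies
\[
(\p_\tau-\mathcal L^\tau)u=\Fold\mathcal G(\phi)+\Fold\mathcal E\phi=\mathfrak e+\mathcal N(u),
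\]
which is \eqref{E:graph}.

For $u$ and $\tilde u$ small in $H^5(J)$, the Moser product and composition inequalities give
\[
\|\mathcal N(u)-\mathcal N(\tilde u)\|_{H^3}\le
C\bigl(\|u\|_{H^5}+\|\tilde u\|_{H^5}\bigr)\|u-\tilde u\|_{H^7}
+C\bigl(\|u\|_{H^7}+\|\tilde u\|_{H^7}\bigr)\|u-\tilde u\|_{H^5}.
\]
The constant is independent of $\tau$, because $J$ has length at least one. By \eqref{E:trace}, $\mathcal G$ maps the unit ball of $\mathcal X$ into $\mathcal Y$ with Lipschitz constant $O(\tau_0^{-1}+e^{-\delta\tau_0})$. Also $\|\mathcal G(0)\|_{\mathcal Y}=O(e^{-\delta_0\tau_0})$. By Lemma~\ref{L:linear}, for $\tau_0$ large the map $(\p_\tau-\mathcal L)^{-1}\mathcal G$ is a contraction of the unit ball. Its fixed point solves \eqref{E:fixed}, and \eqref{E:trace} gives the decay of $u$.

By interpolation, elements of $\mathcal X$ are locally H\"older continuous in $\tau$ with values in $H^{19/4}$. Hence $u,\dots,\p_s^4u$ are locally H\"older continuous in $(s,\tau)$, and by \eqref{E:graph} so is $u_\tau$. Interior parabolic Schauder estimates now give smoothness.
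\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\eta=e^{i\Omega\tau}(\Gamma^\tau+uN^\tau)$ with $u$ from Proposition~\ref{P:glue}. Near $s_+$ we have $\eta=-(1+u)e^{i(s_+-s)}$, and near $s_-$ we have $\eta=(-1)^\omega(1-u)e^{i(s-s_-)}$. Since $u$ is symmetric, $\eta\circ\rho_\pm=\bar\eta$ near $s_\pm$. The arc $\eta|_{[s_-,s_+]}$, followed by its complex conjugate traversed backwards, is therefore a smooth closed immersed curve. Rescaling the parameter gives a smooth solution of \eqref{E:rescaled} on $\Sph\times(\tau_0,\infty)$.

On $[s_-,s_+]$ we have $e^{-i\Omega\tau}\eta-\Gamma=O(e^{-\delta\tau})$ in $C^2$. The curvature of $\Gamma$ is odd and tends exponentially to $\mp1$ as $s\to\pm\infty$. The reflected arc has the same signed curvature as the original one. Thus the closed curve satisfies $\int k\,ds=2\pi\omega+o(1)$, and so its turning number is $\omega$. It is uniformly bounded, and each of its length, $\int|k|\,ds$ and $\int k^2\,ds$ equals
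\[
2(s_+-s_-)+O(1)=2\eps\tau+O(1)=\eps\log t+O(1).
\]
Now $\gamma=(2t)^{1/4}\eta$ solves \eqref{FEF} for large $t$ and has the stated asymptotics. Take any time slice as the initial curve. The resulting shift in $t$ does not affect the asymptotics.
\end{proof}

\section{Bounded total curvature and the self-similar rate}\label{S:criterion}

In this section $m\ge0$ is arbitrary. Along \eqref{GIF} we have $\frac{d}{dt}E_m=-\|\K_m\|_2^2$ and $\frac d{dt}L=-\int k\K_m\,ds$. We use two facts from \cite[Proposition~4.6 and Lemma~3.2]{McW26}. The first is that every closed curve satisfies
\begin{equation}\label{E:weak}
(2m+1)E_m\le L^{3/2}\|\K_m\|_2 .
\end{equation}
The second is that, on any curve with $\K_m\equiv0$, the quantity
\begin{equation}\label{E:firstint}
k_{s^{2m+1}}^2+\Bigl(\frac{(-1)^m}2k_{s^m}^2+\sum_{j=0}^{m-1}(-1)^jk_{s^j}k_{s^{2m-j}}\Bigr)^2
\end{equation}
is constant. Both facts also hold for $m=0$, the first by differentiating $E_0$ along a dilation and the second by direct differentiation.

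\begin{lem}[A gradient inequality without length]\label{L:grad}
For each $A<\infty$ there is $c=c(m,A)>0$ such that every smooth closed immersed curve with $\int|k|\,ds\le A$ satisfies
\[
\|\K_m\|_2^2\ge c\,E_m^{(4m+5)/(2m+1)} .
\]
\end{lem}

\begin{proof}
The inequality is scale invariant. If it fails, there is a sequence of curves with $\|k\|_1\le A$, $E_m=1$ and $\|\K_m\|_2\to0$. By \eqref{E:weak}, $L\to\infty$, so the Gagliardo--Nirenberg inequalities hold with uniform constants. They first bound $\|k\|_2$. They then bound the $L^2$ norm of the cubic part of $\K_m$ by $C\|k\|_{H^{2m+2}}^{(2m+1)/(2m+2)}$. Hence $k$ is bounded in $H^{2m+2}$.

Since $E_m=1$, interpolation bounds $\|k\|_2$ from below. So $\|k\|_\infty\ge\|k\|_2^2/A$ is also bounded from below. Measure arclength from a maximum point of $|k|$ and pass to a subsequential limit. We obtain a nonzero $k\in H^{2m+2}(\R)$ with $\K_m\equiv0$. The constant \eqref{E:firstint} tends to zero at infinity, so $k_{s^{2m+1}}\equiv0$. Thus $k$ is a polynomial in $L^2(\R)$ and must vanish, a contradiction.
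\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Put $n:=2m+4$. We may assume that $E_m>0$ for all $t$, since otherwise the solution is eventually stationary.

Assume (i). Lemma~\ref{L:grad} gives $\frac d{dt}E_m\le-cE_m^{1+n/(2m+1)}$, so $E_m\le Ct^{-(2m+1)/n}$. The Gagliardo--Nirenberg inequality gives $\|k\|_2^2\le C(E_m^{1/(2m+1)}+L^{-1})$. At times when $L\ge t^{1/n}$ we therefore have
\[
\frac{dL}{dt}\le\|k\|_2\|\K_m\|_2\le Ct^{-1/(2n)}\|\K_m\|_2 .
\]
The integral of the right-hand side over $[t_1,2t_1]$ is at most
\[
Ct_1^{-1/(2n)}\bigl(t_1E_m(t_1)\bigr)^{1/2}\le Ct_1^{1/n}.
\]
Summing over dyadic intervals gives (ii).

Assume (ii). By \eqref{E:weak}, $\frac d{dt}E_m^{-1}\ge L^{-3}\ge c(1+t)^{-3/n}$. So $E_m\le C(1+t)^{-(2m+1)/n}$, which gives (iii).

Finally, the Poincar\'e inequality gives $\int|k|\,ds\le2\pi|\omega|+C(L^{2m+1}E_m)^{1/2}$. Hence (iii) implies (i).
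\end{proof}

\appendix

\section{Estimates for the tip}\label{A:tip}

This appendix proves Proposition~\ref{P:tip}. We write $\alpha=\alpha_*$, $\kappa:=\dot\alpha$ and $H:=X^2+Y^2$. Both $X$ and $Y$ vanish at $\sigma=-\infty$, so $X>0$ by \eqref{E:XY}. The same formulae give
\begin{gather}
\tfrac12\kappa^2=-X\cos\alpha+Y\sin\alpha,\qquad\dot\kappa=X\sin\alpha+Y\cos\alpha,\qquad H=\dot\kappa^2+\tfrac14\kappa^4,\label{E:A1}\\
\frac d{d\sigma}\bigl(H-\tfrac23\kappa\sin\alpha\bigr)=\tfrac43X,\qquad
\frac d{d\sigma}(\kappa\cos\alpha)=Y-\tfrac32\kappa^2\sin\alpha .\label{E:A2}
\end{gather}

\begin{proof}[Proof of Proposition~\ref{P:tip}]
\emph{Step 1: the passage from $0$ to $\pi$.}
While $\kappa>0$ and $\alpha\le\pi$, we may regard $\kappa$ as a function of $\alpha$. By \eqref{E:XY} and \eqref{E:A1},
\begin{equation}\label{E:A3}
\tfrac12\kappa(\alpha)^2=\int_0^\alpha\frac{\sin(\alpha-a)\sin a}{\kappa(a)}\,da .
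\end{equation}
The right-hand side stays away from zero as $\alpha$ increases to any limit in $(0,\pi]$. So $\alpha$ reaches $\pi$ with $\kappa>0$. At $\alpha=\frac\pi2$ we have $\dot\kappa=X>0$.

Let $b_1$ and $b_2$ be the infimum and supremum of $\kappa/\sin\frac\alpha2$ on $(0,\pi]$. They are positive and finite, because $\kappa/\alpha\to1$ as $\alpha\to0$. We have
\[
\int_0^\alpha\frac{\sin(\alpha-a)\sin a}{\sin\frac a2}\,da
=\frac83\Bigl(\cos\frac\alpha2-\cos\alpha\Bigr)
=\frac83\cdot\frac{1+2\cos\frac\alpha2}{1+\cos\frac\alpha2}\,\sin^2\frac\alpha2 ,
\]
and the last quotient lies in $[1,\frac32]$. So \eqref{E:A3} gives $b_1b_2^2\le8$ and $b_1^2b_2\ge\frac{16}3$. Hence $b_2\le\frac32b_1$ and $b_1^3\ge\frac{32}9$. At $\alpha=\pi$ we have $X=\frac12\kappa^2\ge\frac12b_1^2$. Splitting the integral for $Y$ at $\frac\pi2$, we also have
\[
Y=\int_0^\pi\frac{\sin a\cos a}{\kappa(a)}\,da\ge\frac{4\sqrt2}{3b_2}-\frac{4(\sqrt2-1)}{3b_1}>0 .
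\]
Put $\vartheta:=\alpha-\pi$. We have found a time at which
\begin{equation}\label{E:A4}
\vartheta=0,\qquad\kappa>0,\qquad X^3\ge\tfrac{128}{81},\qquad Y>0 .
\end{equation}
In terms of $\vartheta$, the equations are
\[
\dot X=\sin^2\vartheta,\quad\dot Y=\sin\vartheta\cos\vartheta,\quad
\tfrac12\kappa^2=X\cos\vartheta-Y\sin\vartheta,\quad\dot\kappa=-X\sin\vartheta-Y\cos\vartheta .
\]
In Steps 2 and 3 we start from any time at which \eqref{E:A4} holds, with values $X_0,Y_0,H_0$, and follow one full oscillation of $\vartheta$.

\emph{Step 2: the excursion with $\vartheta>0$.}
While $0\le\vartheta\le\frac\pi2$, both $X$ and $Y$ increase, and $\dot\kappa\le-\min\{X_0,Y_0\}$. The value $\frac\pi2$ is not reached, since $\kappa^2\ge0$. So $\vartheta$ rises to a maximum $\arctan z_*\in(0,\frac\pi2)$ and then returns to zero. This completes the proof of part (a). Let $X_1,Y_1,H_1$ be the values at the return. We claim that
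\begin{equation}\label{E:A5}
Y_1-\frac23\sqrt{\frac2{X_1}}\ge\min\Bigl\{Y_0,\frac1{40}\Bigr\}.
\end{equation}

Use $z=\tan\vartheta$ as the variable on each of the two legs of the excursion. The function $\kappa^2/(2\cos\vartheta)=X-Yz$ has $z$-derivative $-Y$ and vanishes at $z_*$. It therefore equals $\int_z^{z_*}Y\,d\tilde z$. On the descending leg, $Y$ is a decreasing function of $z$, and it is larger than on the ascending leg. Hence, on both legs,
\[
\kappa^2\le2X_1(1-z/z_*)\cos\vartheta ,
\]
and also $X_1\le z_*Y_1$. It follows that
\[
Y_1-Y_0\ge\sqrt{\frac2{X_1}}\int_0^{z_*}\frac{z\,(1+z^2)^{-7/4}}{\sqrt{1-z/z_*}}\,dz .
\]
Write $(1-z/z_*)^{-1/2}$ as $1$ plus a remainder, and use $1+z^2\le1+z_*^2$ in the remainder term. This shows that the integral is at least
\[
\frac23\Bigl(1-(1+z_*^2)^{-3/4}\Bigr)+\frac56\,\frac{z_*^2}{(1+z_*^2)^{7/4}}
=\frac23+\frac{z_*^2-4}{6(1+z_*^2)^{7/4}} .
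\]
So \eqref{E:A5} holds if $z_*\ge2$.

Suppose instead that $z_*<2$, so that $Y_1>X_1/2>\frac12$. During the excursion, $\kappa$ changes by at least $2\sqrt{2X_0}$ and $|\dot\kappa|\le\sqrt{H_1}$. So the excursion lasts for a time of at least $2\sqrt{2X_0/H_1}$. By \eqref{E:A2} and \eqref{E:A4},
\[
\sqrt{H_1}\,(H_1-H_0)\ge\frac{8\sqrt2}3X_0^{3/2}\ge\frac{128}{27}.
\]
As $H_0\ge X_0^2>\frac43$, this forces $H_1>3.6$. If $X_1\le1.6$, then $Y_1^2>1$, and so $X_1Y_1^2>1$. If $X_1>1.6$, then $X_1Y_1^2>X_1^3/4>1$. In either case the left-hand side of \eqref{E:A5} is at least $Y_1\bigl(1-\frac{2\sqrt2}3\bigr)>\frac1{40}$. This proves the claim.

\emph{Step 3: the excursion with $\vartheta<0$.}
For as long as $Y>0$, the motion is as follows. On $-\frac\pi2\le\vartheta\le0$ we have $\kappa\neq0$ and $\kappa^2\ge2X_1\cos\vartheta$. So $\vartheta$ crosses this interval monotonically, and each crossing lowers $Y$ by at most
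\[
\int_0^{\pi/2}\frac{\sin\vartheta\cos\vartheta}{\sqrt{2X_1\cos\vartheta}}\,d\vartheta=\frac13\sqrt{\frac2{X_1}} .
\]
On $-\pi\le\vartheta\le-\frac\pi2$, $Y$ increases and $\dot\kappa\ge\min\{X,Y\}$. The value $-\pi$ is not reached, since $\kappa^2\ge0$. So $\vartheta$ turns around once, and it crosses $[-\frac\pi2,0]$ twice in all.

By \eqref{E:A5}, $Y\ge\min\{Y_0,\frac1{40}\}>0$ throughout. The excursion is therefore completed, and \eqref{E:A4} holds again at its end. These return times cannot accumulate, because $\kappa\ge\sqrt2$ at each of them. By induction, $\liminf Y>0$.

\emph{Step 4: $X\to\infty$.}
Suppose that the increasing function $X$ is bounded. Then $\sin\alpha\in L^2(\R)$. Since $\kappa^4\le4H$, the first identity in \eqref{E:A2} shows that $H$ is comparable to $\sigma$ for large $\sigma$. So $Y$ is comparable to $\sigma^{1/2}$. On the other hand, the second identity in \eqref{E:A2} and the Cauchy--Schwarz inequality give
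\[
\int_0^\sigma Y\le C\sigma^{1/4}+C\Bigl(\int_0^\sigma H\Bigr)^{1/2}=O(\sigma).
\]
This is a contradiction, and part (b) follows.
\end{proof}

\begin{thebibliography}{EGMWW15}

\bibitem[AMWW20]{AMWW20}
B.~Andrews, J.~McCoy, G.~Wheeler and V.-M.~Wheeler, \emph{Closed ideal planar curves}, Geom. Topol. \textbf{24} (2020), 1019--1049.

\bibitem[AW25]{AW25}
B.~Andrews and G.~Wheeler, \emph{On the planar free elastic flow with small oscillation of curvature}, preprint (2025), arXiv:2509.11129.

\bibitem[AW26]{AW26}
B.~Andrews and G.~Wheeler, \emph{Jellyfish exist}, preprint (2026), arXiv:2601.21227.

\bibitem[C78]{C78}
C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics, vol.~38, American Mathematical Society, 1978.

\bibitem[DKS02]{DKS02}
G.~Dziuk, E.~Kuwert and R.~Sch\"atzle, \emph{Evolution of elastic curves in $\R^n$: existence and computation}, SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

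\bibitem[EGMWW15]{EGMWW15}
M.~Edwards, A.~Gerhardt-Bourke, J.~McCoy, G.~Wheeler and V.-M.~Wheeler, \emph{The shrinking figure eight and other solitons for the curve diffusion flow}, J. Elasticity \textbf{119} (2015), 191--211.

\bibitem[H12]{H12}
H.~P.~Halldorsson, \emph{Self-similar solutions to the curve shortening flow}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5285--5309.

\bibitem[K97]{K97}
W.~Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem[McW26]{McW26}
J.~McCoy and G.~Wheeler, \emph{On the generalised ideal flow of closed planar curves}, preprint (2026), arXiv:2605.09379.

\bibitem[MW25]{MW25}
T.~Miura and G.~Wheeler, \emph{The free elastic flow for closed planar curves}, J. Funct. Anal. \textbf{289} (2025), 111030.

\bibitem[N26]{N26}
M.~Novaga, \emph{Non-migration for planar elastic flows}, preprint (2026), arXiv:2611.07242.

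\bibitem[PT01]{PT01}
L.~A.~Peletier and W.~C.~Troy, \emph{Spatial patterns: higher order models in physics and mechanics}, Birkh\"auser, 2001.

\bibitem[SVM07]{SVM07}
J.~A.~Sanders, F.~Verhulst and J.~Murdock, \emph{Averaging methods in nonlinear dynamical systems}, 2nd ed., Springer, 2007.

\bibitem[W09]{W09}
J.~D.~Wright, \emph{Separating dissipative pulses: the exit manifold}, J. Dynam. Differential Equations \textbf{21} (2009), 315--328.

\end{thebibliography}

\end{document}
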